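\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\Att}{\mathcal A}
\newcommand{\MM}{\mathfrak M}
\newcommand{\NN}{\mathfrak N}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\delt}{\partial_t}
\newcommand{\deln}{\partial_{\mathbf n}}
\newcommand{\dd}{\,\mathrm d}
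\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dsym}[1]{\operatorname{dist}_{\mathrm{sym},#1}}
\newcommand{\dimf}{\dim_{\mathrm{frac},\HH^1}}
\allowdisplaybreaks

\begin{document}

\title{\sc Lipschitz continuous exponential attractors for the Cahn--Hilliard
equation with kinetic rate dependent dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cahn--Hilliard equation with a dynamic boundary condition whose
kinetic rate is $1/L$. Garcke, Knopf and Yayla constructed exponential attractors
for $L\in[0,1]$ which are H\"older continuous at $L=0$, with an exponent of at most
$1/6$, assuming that the bulk and surface potentials are proportional. Without this
assumption, we construct exponential attractors which are Lipschitz continuous in
the energy norm with respect to $L/(1+L)$ on the whole range $L\in[0,\infty]$. Their
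dimensions and rates of attraction are uniform in $L$. We show that the exponent
one is optimal at $L=0$, however the attractors are chosen. For bounded ranges of
$L$, we also treat singular potentials, including the logarithmic and the double
obstacle potential in three dimensions. In this case the attractors are Lipschitz
continuous in the dual norm and $\frac12$-H\"older continuous in the energy norm.
\end{abstract}

{\small
\textbf{Keywords:} Cahn--Hilliard equation, dynamic boundary conditions, exponential
attractors, optimal robustness, singular potentials.

\textbf{MSC classification:} 35B41, 35K35, 35K61, 37L25, 37L30.}

\section{Introduction}

The Cahn--Hilliard equation \cite{CH} is the standard diffuse interface model for
the separation of a binary mixture in a container $\Omega$. If the mixture interacts
with the wall $\Gamma=\partial\Omega$, its state is a pair $U=(u,v)$ of bulk and
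surface phase fields with the free energy
\begin{equation}\label{energy}
E(U)=\int_\Omega \tfrac12|\nabla u|^2+F(u)\dd x
+\int_\Gamma \tfrac12|\nabla_\Gamma v|^2+G(v)\dd\Gamma .
\end{equation}
Given $\beta>0$ and $L\in[0,\infty]$, we consider the evolution
\begin{subequations}\label{CH}
\begin{alignat}{3}
&\delt u=\Delta\mu, &&\mu=-\Delta u+F'(u)
 &&\quad\text{in }\Omega\times(0,\infty),\\
&\delt v=\Delta_\Gamma\theta-\beta\deln\mu,\qquad
 &&\theta=-\Delta_\Gamma v+G'(v)+\deln u
 &&\quad\text{on }\Gamma\times(0,\infty),\\
&u|_\Gamma=v, &&L\deln\mu=\beta\theta-\mu
 &&\quad\text{on }\Gamma\times(0,\infty),
\end{alignat}
\end{subequations}
where the last condition means $\deln\mu=0$ if $L=\infty$.

\paragraph{The GMS, KLLM and LW models.}
For $L=0$, system \eqref{CH} is the model of Goldstein, Miranville and Schimperna
\cite{GMS}. For $L=\infty$ it is the model of Liu and Wu \cite{LW}. The intermediate
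models are due to Knopf, Lam, Liu and Metzger \cite{KLLM}, who also justified both
limits on finite time intervals. All these models conserve
$m=\beta\int_\Omega u+\int_\Gamma v$. The LW model conserves each of the two
integrals.

\paragraph{Robustness of exponential attractors.}
Our starting point is the work of Garcke, Knopf and Yayla \cite{GKY}. For regular
potentials of polynomial growth with $F=\beta G$, they obtain in
\cite[Thm.~6.5]{GKY} exponential attractors $\MM^L$ with
\begin{equation}\label{old}
\dsym{\HH^1}(\MM^L,\MM^0)\le C\big(L^{1/6}+L^{\gamma/4}\big),\qquad L\in[0,1],
\end{equation}
for some $\gamma\in(0,1)$. Here $\HH^1=H^1(\Omega)\times H^1(\Gamma)$. The exponent
is limited for two reasons. The estimate for trajectories, taken from \cite{KLLM},
has the order $L^{1/4}$ in $L^2$. In addition, the abstract construction of Efendiev,
Miranville and Zelik \cite{EMZ} gives only H\"older continuous attractors, even if
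the trajectories depend Lipschitz continuously on the parameter. The other general
constructions known to us have the same loss, see \cite{EY,Zelik}.

\paragraph{Contents of this paper.}
We remove both losses. Section~\ref{S:pre} contains the setting and elliptic
estimates that are uniform in $L$, and Section~\ref{S:wp} introduces the semigroups.
In Section~\ref{S:rate} we prove first order estimates for trajectories.
Section~\ref{S:exp} begins with an abstract construction of Lipschitz continuous
exponential attractors (Theorem~\ref{T:abs}). It leads to our main result,
Theorem~\ref{T:main}: for the potentials of \cite{GKY}, with no relation between $F$
and $G$, estimate \eqref{old} can be replaced by
\begin{equation}\label{new}
\dsym{\HH^1}(\MM^L,\MM^{L'})\le C\,\Big|\frac{L}{1+L}-\frac{L'}{1+L'}\Big|
\qquad\text{for all }L,L'\in[0,\infty].
\end{equation}
The rate is thus $L$ in the GMS limit and $1/L$ in the LW limit.
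Theorem~\ref{T:sing} is a version for singular potentials. It is restricted to
bounded ranges of $L$, and we leave the LW limit open for such potentials. In
Section~\ref{S:opt} we show that, already for the quartic double-well potential, no
family of exponential attractors need have the rate $L^{1+\varepsilon}$: on a
suitable disc, every family violates this rate for every $\varepsilon>0$.

\paragraph{Comparison with the LW dynamics.}
The additional conservation law is identified in \cite[Rem.~5.6]{GKY} as an obstacle
to the limit $L\to\infty$. We avoid it by not prescribing the bulk mass in the LW
model. All semigroups then act on the same set of states with total mass $m$ and
energy at most $R$, where $R$ is arbitrarily large. For $L<\infty$ this set is
absorbing. For $L=\infty$ some such restriction is necessary, because a bounded set
cannot attract states of arbitrarily large bulk mass.

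\paragraph{Further related results.}
Lv and Wu studied \eqref{CH} with non-smooth potentials. They proved well-posedness
and the asymptotic limits in \cite{LvWu1}, and separation properties and convergence
to equilibrium in \cite{LvWu2}. Attractors for nonlocal and convective variants are
constructed in \cite{LvWu3,KPSY}. For logarithmic type potentials and other boundary
conditions, exponential attractors go back to Miranville and Zelik \cite{MZ1,MZ2}.
Finite-dimensional attractors for non-smooth second order equations are obtained in
\cite{SZ,PPZ} by means of $L^1$-estimates for the multivalued term. We use a counting
argument instead (Lemma~\ref{L:cover}). It relies on the same time-integrated estimate
as the method of trajectories \cite{MP}, but needs no compactness in time. The use of
iterated coverings in Theorem~\ref{T:abs} is classical, see \cite{EFNT,EMZ,CS}. The
new ingredient there is the way in which the centres move with the parameter.

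\section{Preliminaries and basic tools}\label{S:pre}

\paragraph{Notation.}
\begin{enumerate}[label=(N\arabic*)]
\item Let $\LL^2=L^2(\Omega)\times L^2(\Gamma)$ and
$\HH^k=H^k(\Omega)\times H^k(\Gamma)$. The inner products of $\LL^2$, $\HH^1$ and
$L^2(\Gamma)$ are $(\cdot,\cdot)$, $(\cdot,\cdot)_1$ and $(\cdot,\cdot)_\Gamma$, and
the norms carry the same subscripts. We write $\nabla U=(\nabla u,\nabla_\Gamma v)$.
\item With $\mathbf e=(\beta,1)$, we set
\[
\VV=\{(u,v)\in\HH^1: u|_\Gamma=v\},\qquad
\WW_m=\{U\in\VV:(U,\mathbf e)=m\},\qquad \LL^2_0=\mathbf e^\perp .
\]
The symbol $\perp$ refers to $\LL^2$. The spaces $\VV$ and $\WW_0$ are dense in
$\LL^2$ and $\LL^2_0$, respectively.
\item We write $\dist$ for the Hausdorff semidistance and $\dist_{\mathrm{sym}}$ for
the Hausdorff distance. The fractal dimension of a set is
$\limsup_{r\to0}\ln N_r/\ln(1/r)$, where $N_r$ is the least number of balls of radius
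$r$ covering it. Finally, $\ell(L)=L/(1+L)$ and $\ell(\infty)=1$.
\end{enumerate}

\paragraph{Assumptions.} The following two conditions are always in force.
\begin{enumerate}[label=(A\arabic*)]
\item $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded $C^3$ domain, $\beta>0$ and
$m\in\R$.
\item $F,G:\R\to[0,\infty]$ are lower semicontinuous, and $F(s)/s^2$ and $G(s)/s^2$
tend to $\infty$ as $|s|\to\infty$. For some $\omega\ge0$, the functions
$F(s)+\frac\omega2s^2$ and $G(s)+\frac\omega2s^2$ are convex. There is
$U_\circ\in\WW_m$ with $E(U_\circ)<\infty$.
\end{enumerate}
Up to additive constants, this admits the logarithmic and the double obstacle
potential on $[-1,1]$ if $|m|\le\beta|\Omega|+|\Gamma|$. We call the potentials
\emph{regular} if, in addition,
\begin{enumerate}[label=(A\arabic*),start=3]
\item $F,G\in C^2(\R)$, $|F''(s)|\le C(1+s^2)$ and $|G''(s)|\le C(1+|s|^q)$ for some
$q\ge0$.
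\end{enumerate}
The standing assumptions of \cite{GKY} imply (A1)--(A3). Under (A3), Sobolev's
embedding shows that $E\in C^2(\VV)$, that $E''$ is bounded on bounded sets, and that
\begin{equation}\label{nonlin}
\mathbf f:\VV\to\LL^2,\qquad \mathbf f(u,v)=\big(F'(u)-u,\,G'(v)-v\big)
\end{equation}
is Lipschitz continuous on bounded sets.

\paragraph{Preliminaries.}
\begin{enumerate}[label=(P\arabic*)]
\item For $P=(\mu,\theta)\in\HH^1$ let $[P]=\beta\theta-\mu|_\Gamma$. We set
$\HH^1_L=\HH^1$ for $L>0$ and $\HH^1_0=\{P\in\HH^1:[P]=0\}$. On $\HH^1_L$ we define
\[
a_L(P,Q)=(\nabla P,\nabla Q)+L^{-1}([P],[Q])_\Gamma ,
\]
omitting the last term if $L\in\{0,\infty\}$. The kernel $\ZZ_L$ of $a_L$ is
$\R\mathbf e$ if $L<\infty$, while $\ZZ_\infty$ consists of all pairs of locally
constant functions. By Rellich's theorem, $a_L$ is coercive modulo $\ZZ_L$.
\item Extending $(\cdot,\cdot)$ to a duality pairing, we set
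\[
\norm f_{L,*}=\sup\{(f,Q):Q\in\HH^1_L,\ a_L(Q,Q)\le1\}\in[0,\infty].
\]
For $f\in\LL^2$ this is non-decreasing in $L$. Let $\XX_L$ be the space of all
$f\in(\HH^1_L)'$ vanishing on $\ZZ_L$. For $f\in\XX_L$, define
$\GG_Lf\in\HH^1_L\cap\ZZ_L^\perp$ by $a_L(\GG_Lf,\cdot)=(f,\cdot)$. Then $\XX_L$ is a
Hilbert space with the norm $\norm\cdot_{L,*}$ and the inner product
$(f,g)_{L,*}=(f,\GG_Lg)$. In particular,
\begin{equation}\label{emb}
\norm f_{L,*}\le C(L_*)\norm f\qquad\text{for }f\in\LL^2_0,\ L\le L_*<\infty .
\end{equation}
\item Let $A_L$ be the self-adjoint operator in $\LL^2$ associated with $a_L$, and let
$\RR_L=(A_L+I)^{-1}$. We use the following regularity result
(\cite[Thm.~3.3]{KL} for $L<\infty$; the case $L=\infty$ is classical). The domain
$D(A_L)$ consists of all $(\mu,\theta)\in\HH^2$ with $L\deln\mu=\beta\theta-\mu$, and
$A_L(\mu,\theta)=(-\Delta\mu,-\Delta_\Gamma\theta+\beta\deln\mu)$. Moreover,
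$\norm{\GG_0f}_{\HH^2}\le C\norm f$ for $f\in\LL^2_0$. For $L<\infty$ and
$f\in\LL^2_0$, we define the \emph{flux} $j_Lf=\deln\mu$, where
$(\mu,\theta)=\GG_Lf$.
\item We fix $R_0$ such that
\begin{equation}\label{R0}
E(U_\circ)+\tfrac\omega2\norm{U-U_\circ}^2+1\le\tfrac12\big(E(U)+R_0\big)
\qquad\text{for all }U\in\VV,
\end{equation}
which is possible by (A2). For $R\ge R_0$ let $\BB_R=\{U\in\WW_m:E(U)\le R\}$. This
set contains $U_\circ$, is bounded in $\HH^1$, and is compact in $\LL^2$.
\end{enumerate}
From now on $R\ge R_0$ is arbitrary. Generic constants may depend on the data in
(A1)--(A3), on $R$, and on a final time $T$ or a bound $L_*$ where these occur. They
do not depend on $L$, $L'$ or on initial data in $\BB_R$.

\begin{lemma}[Interpolation]\label{L:int}
There are $C,\kappa>0$ such that all $W\in\WW_0$ satisfy
\begin{equation}\label{int}
\norm W^2\le C\norm{\nabla W}\norm W_{0,*},\qquad
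(2\omega+1)\norm W^2\le\norm{\nabla W}^2+\kappa\norm W_{0,*}^2 .
\end{equation}
Moreover, let $L<\infty$ and $W\in L^2(0,T;\WW_0)$. If $\norm W_{L,*}^2$ is absolutely
continuous and
\begin{equation}\label{diffineq}
\ddt\norm W_{L,*}^2+\norm W_1^2\le\kappa\norm W_{L,*}^2+b(t)\norm W,
\end{equation}
then $Y:=\sup_{[0,T]}\norm W_{L,*}+\norm W_{L^2(0,T;\HH^1)}
\le C\big(\norm{W(0)}_{L,*}+\norm b_{L^{4/3}(0,T)}\big)$.
\end{lemma}

\begin{proof}
As in \cite[Lem.~2.3]{GKY}, the first inequality follows by pairing $W=(w,z)$ with
$(\beta w,z)\in\HH^1_0$, and the second by Young's inequality. The first also gives
$\norm W_{L^4(0,T;\LL^2)}\le CY$. Hence, by Gronwall's lemma,
$Y^2\le C\norm{W(0)}_{L,*}^2+C\norm b_{L^{4/3}}Y$.
\end{proof}

\begin{lemma}[Dependence of the elliptic problem on $L$]\label{L:ell}
For $L,L'\in[0,\infty)$ and $f,g\in\LL^2_0$,
\begin{gather}
(f,g)_{L',*}-(f,g)_{L,*}=(L'-L)\,(j_Lf,j_{L'}g)_\Gamma,\label{metric}\\
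\norm{j_Lf}_\Gamma^2\le C\norm f_{0,*}\norm f\le C\norm f^2,\qquad
\norm{j_Lf-j_0f}_\Gamma\le CL^{1/4}\norm f,\label{flux}\\
\big|\norm f_{L',*}-\norm f_{L,*}\big|\le C|L'-L|\,\norm f.\label{norms}
\end{gather}
For $L,L'\in[0,\infty]$ and $f\in\LL^2$,
\begin{equation}\label{res}
\norm{(\RR_L-\RR_{L'})f}\le C|\ell(L)-\ell(L')|\,\norm f .
\end{equation}
\end{lemma}

\begin{proof}
For $P=(\mu,\theta)\in D(A_L)$ and every $Q\in\HH^1$, integration by parts gives
\begin{equation}\label{green}
(A_LP,Q)=(\nabla P,\nabla Q)+(\deln\mu,[Q])_\Gamma .
\end{equation}
Put $k_P=\deln\mu+[P]$. The boundary condition says that $[P]=\ell(L)k_P$ and
$\deln\mu=(1-\ell(L))k_P$. Therefore, for $Q\in D(A_{L'})$,
\begin{equation}\label{green2}
(A_LP,Q)-(P,A_{L'}Q)=\big(\ell(L')-\ell(L)\big)(k_P,k_Q)_\Gamma .
\end{equation}
The choice $P=\GG_Lf$, $Q=\GG_{L'}g$ yields \eqref{metric}.

Let $0<L<\infty$ and $D=\GG_Lf-\GG_0f$. By \eqref{green},
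$(\nabla D,\nabla Q)+(j_Lf-j_0f,[Q])_\Gamma=0$ for all $Q\in\HH^1$. Since
$[D]=Lj_Lf$, the choice $Q=D$ gives
\[
\norm{\nabla D}^2+L\norm{j_Lf}_\Gamma^2=L(j_0f,j_Lf)_\Gamma .
\]
Thus $\norm{j_Lf}_\Gamma\le\norm{j_0f}_\Gamma$ and
$\norm{\nabla D}\le L^{1/2}\norm{j_0f}_\Gamma$. The multiplicative trace inequality
gives $\norm{j_0f}_\Gamma^2\le C\norm{\nabla\GG_0f}\norm{\GG_0f}_{\HH^2}$, which
proves the first part of \eqref{flux}. As
$\norm{j_0f}_{H^{1/2}(\Gamma)}\le C\norm f$, we can next choose $Q$ with $[Q]=j_0f$
and $\norm Q_1\le C\norm f$. Then
\[
\norm{j_Lf-j_0f}_\Gamma^2\le-2(j_Lf-j_0f,j_0f)_\Gamma
=2(\nabla D,\nabla Q)\le CL^{1/2}\norm f^2 .
\]
Estimate \eqref{norms} follows from \eqref{metric} with $g=f$ and \eqref{flux}, after
division by $\norm f_{L,*}+\norm f_{L',*}$.

Finally, let $f\in\LL^2$ and $P=\RR_Lf$. Then $\norm P_1+\norm{A_LP}\le3\norm f$.
Since $\deln\mu$ equals $j_L(A_LP)$ for $L<\infty$ and vanishes for $L=\infty$, we get
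$\norm{k_P}_\Gamma\le C\norm f$. For $Q=\RR_{L'}g$ with $g\in\LL^2$, the left-hand side
of \eqref{green2} equals $((\RR_{L'}-\RR_L)f,g)$. This proves \eqref{res}.
\end{proof}

By (A2), all $X,Y\in\WW_m$ and $s\in(0,1)$ satisfy
\begin{equation}\label{semi}
E\big((1-s)X+sY\big)\le(1-s)E(X)+sE(Y)
+\tfrac{s(1-s)}2\big(\omega\norm{X-Y}^2-\norm{\nabla(X-Y)}^2\big),
\end{equation}
and the last bracket is at most $\kappa\norm{X-Y}_{0,*}^2$. This gives a substitute
for the convexity of $\BB_R$.

\begin{lemma}[Short paths in $\BB_R$]\label{L:path}
Let $|\cdot|$ be $\norm\cdot$ or one of the norms $\norm\cdot_{L,*}$ with
$L\le L_*<\infty$. Any $X,Y\in\BB_R$ are joined in $\BB_R$ by a polygonal path of
$|\cdot|$-length at most $C|X-Y|$. Moreover, $\BB_R$ is star-shaped with respect to
$U_\circ$.
\end{lemma}

\begin{proof}
For $\eta\in[0,1]$ put $X_\eta=(1-\eta)X+\eta U_\circ$. By \eqref{semi} and
\eqref{R0}, $E(X_\eta)\le(1-\eta)R+\eta(R-1)=R-\eta$. Choose
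$\eta=\min\{1,\kappa\norm{X-Y}_{0,*}^2\}$. The segment from $X_\eta$ to $Y_\eta$ lies
in $\BB_R$: this is trivial if $\eta=1$, and follows from \eqref{semi} otherwise. The
path through $X,X_\eta,Y_\eta,Y$ has length at most $|X-Y|+C\eta\le C|X-Y|$.
\end{proof}

\section{Well-posedness and uniform estimates}\label{S:wp}

System \eqref{CH} is the gradient flow of $E$ with respect to $(\cdot,\cdot)_{L,*}$,
see \cite{GK,KLLM}. We use this to treat all potentials and all $L$ at once. Let
$U_0\in\WW_m$ have finite energy. A \emph{solution} is a curve
$U:[0,\infty)\to\WW_m$ such that $U(0)=U_0$, $U-U_0\in H^1(0,T;\XX_L)$ for all $T$,
and, at almost every time,
\begin{equation}\label{VI}
(\delt U,U-V)_{L,*}+E(U)+\tfrac12\norm{\nabla(U-V)}^2
\le E(V)+\tfrac\omega2\norm{U-V}^2
\end{equation}
for all $V\in\VV$ with $V-U_0\perp\ZZ_L$. Every weak solution of \eqref{CH} in the
sense of \cite{KLLM,GKY,LvWu1} satisfies \eqref{VI}, as one sees by testing the
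equations for $\mu$ and $\theta$ with $U-V$. By uniqueness, the semigroups below
therefore agree with the usual ones.

\begin{proposition}[The semigroups]\label{P:wp}
Let $L\in[0,\infty]$. For every $U_0\in\BB_R$ there is a unique solution
$U(t)=S^L(t)U_0$, and $\{S^L(t)\}_{t\ge0}$ is a semigroup on $\BB_R$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $E(U(t))+\int_0^t\norm{\delt U}_{L,*}^2\dd s=E(U_0)$ for all $t\ge0$.
\item The difference $W$ of two solutions with $W(0)\perp\ZZ_L$ satisfies
\begin{equation}\label{contr}
\norm{W(t)}_{L,*}^2+\int_s^t\norm W_1^2\dd\tau
\le e^{\kappa(t-s)}\norm{W(s)}_{L,*}^2,\qquad 0\le s\le t.
\end{equation}
\item $U\in C([0,\infty);\LL^2)\cap H^1_{\mathrm{loc}}((0,\infty);\VV)$, and for
almost all $t\in(0,T)$,
\begin{equation}\label{slope}
\norm{\delt U(t)}_{L,*}^2+\int_t^T\norm{\delt U}_1^2\dd s\le C/t .
\end{equation}
\item If $L<\infty$, then $\BB_{R_0}$ absorbs every subset of $\WW_m$ of bounded
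energy.
\item Under \textup{(A3)}, for almost every $t$ there is
$P=(\mu,\theta)\in\HH^1_L$ with
\begin{equation}\label{weak}
(\delt U,Q)+a_L(P,Q)=0,\qquad
(P,\Phi)=\langle E'(U),\Phi\rangle=(U,\Phi)_1+(\mathbf f(U),\Phi)
\end{equation}
for all $Q\in\HH^1_L$ and $\Phi\in\VV$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $\varphi(W)=E(U_0+W)+\frac\kappa2\norm W_{L,*}^2$ for
$W\in\VV\cap\ZZ_L^\perp$, and $\varphi=\infty$ elsewhere in $\XX_L$. This functional
is proper and, by \eqref{semi}, convex. It is lower semicontinuous because the
sublevel sets of $E$ are compact in $\LL^2$. The theory of Lipschitz perturbations of
subdifferential flows \cite[Prop.~3.12, Thm.~3.6]{Brezis} provides a solution
$W\in H^1(0,T;\XX_L)$ of $\delt W+\partial\varphi(W)\ni\kappa W$, $W(0)=0$. Put
$U=U_0+W$. The chain rule \cite[Lem.~3.3]{Brezis} gives (i). To obtain \eqref{VI}, use
the subgradient inequality with the competitor $W+s(V-U)$, apply \eqref{semi}, divide
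by $s$ and let $s\to0$.

Adding \eqref{VI} for two solutions, each tested with the other, we find for their
difference
\begin{equation}\label{mono}
\tfrac12\ddt\norm W_{L,*}^2+\norm{\nabla W}^2\le\omega\norm W^2 .
\end{equation}
With \eqref{int}, this gives (ii), uniqueness and the semigroup property.

Continuity in $\LL^2$ follows from \eqref{int}. By (i), the quotients
$D_h=(U(\cdot+h)-U)/h$ satisfy $\int_0^\infty\norm{D_h}_{L,*}^2\dd s\le R$. We apply
\eqref{contr} to $D_h$ and average over $s\in(0,t)$. This gives \eqref{slope} with
$D_h$ in place of $\delt U$, and (iii) follows as $h\to0$.

If $L<\infty$, we may take $V=U_\circ$ in \eqref{VI}. By \eqref{R0},
$\frac12\ddt\norm{U-U_\circ}_{L,*}^2\le-1$ as long as $E(U)\ge R_0$. This proves (iv).

Under (A3), the choice $V=U\pm s\Phi$, $s\to0$, shows that
\begin{equation}\label{GF}
(\delt U,\Phi)_{L,*}+\langle E'(U),\Phi\rangle=0
\qquad\text{for all }\Phi\in\VV\cap\ZZ_L^\perp .
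\end{equation}
Hence (v) holds with $P=-\GG_L\delt U+Z$ for a Lagrange multiplier $Z\in\ZZ_L$.
\end{proof}

For singular potentials, the next two lemmas take the place of a smoothing estimate.

\begin{lemma}[From the dual norm to the energy norm]\label{L:up}
Let $L\le L'<\infty$, $X\in S^L(1)\BB_R$ and $Y\in S^{L'}(1)\BB_R$. Then
$\norm{X-Y}_1^2\le C\norm{X-Y}_{L',*}$.
\end{lemma}

\begin{proof}
We use \eqref{VI} with $V=Y$ and \eqref{slope} along a sequence of times tending to
$1$. By lower semicontinuity,
\[
E(X)+\tfrac12\norm{\nabla(X-Y)}^2
\le E(Y)+\tfrac\omega2\norm{X-Y}^2+C\norm{X-Y}_{L,*}.
\]
We add the same inequality with $(X,L)$ and $(Y,L')$ interchanged. The claim follows,
since $\norm{X-Y}^2\le C\norm{X-Y}_{0,*}$ by \eqref{int}.
\end{proof}

\begin{lemma}[Covering property]\label{L:cover}
Let $L\le L_*<\infty$ and equip $\BB_R$ with the metric induced by $\norm\cdot_{L,*}$.
For every $\varepsilon>0$, the image under $S^L(1)$ of a ball of radius $r$ can be
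covered by $N(\varepsilon)$ balls of radius $\varepsilon r$, where $N(\varepsilon)$ is
independent of $L$ and of the ball.
\end{lemma}

\begin{proof}
Let $U$ start at the centre of the ball. Let $U_1,\dots,U_n$ be solutions starting in
the ball with $\norm{U_i(1)-U_k(1)}_{L,*}>\varepsilon r$ for $i\ne k$. It suffices to
bound $n$. By \eqref{contr} and \eqref{emb}, these solutions are separated at all
earlier times:
\[
\norm{U_i(t)-U_k(t)}\ge c\,\varepsilon r\qquad\text{for all }t\in[0,1],\ i\ne k.
\]
On the other hand, \eqref{contr} gives
$\int_0^1\sum_i\norm{U_i-U}_1^2\dd t\le ne^\kappa r^2$. So there is a time $t$ at
which at least $n/2$ of the points $(U_i(t)-U(t))/r$ lie in the $\HH^1$-ball of radius
$(2e^\kappa)^{1/2}$. This ball is compact in $\LL^2$, and the points are
$c\varepsilon$-separated in $\LL^2$. Thus $n\le N(\varepsilon)$.
\end{proof}

\section{Lipschitz dependence of solutions on the kinetic rate}\label{S:rate}

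In this section, $U=S^L(\cdot)U_0$ and $\tilde U=S^{L'}(\cdot)\tilde U_0$ with
$U_0,\tilde U_0\in\BB_R$.

\subsection{General potentials}

\begin{proposition}[First order estimate in the dual norm]\label{P:dual}
If $L\le L'<\infty$, then
\[
\sup_{[0,T]}\norm{U-\tilde U}_{L,*}+\norm{U-\tilde U}_{L^2(0,T;\HH^1)}
\le C\big(\norm{U_0-\tilde U_0}_{L,*}+L'-L\big).
\]
\end{proposition}

\begin{proof}
Let $W=U-\tilde U$. Adding the two inequalities \eqref{VI} and using \eqref{metric},
we obtain
\[
\tfrac12\ddt\norm W_{L,*}^2+\norm{\nabla W}^2
\le\omega\norm W^2+(L'-L)\,(j_LW,j_{L'}\delt\tilde U)_\Gamma .
\]
Hence \eqref{diffineq} holds with $b=C(L'-L)y$, where
$y=\norm{j_{L'}\delt\tilde U}_\Gamma$. By \eqref{flux} and \eqref{int},
$y^8\le C\norm{\delt\tilde U}_{L',*}^6\norm{\delt\tilde U}_1^2$. Therefore
\eqref{slope} gives $\int_{t/2}^ty^8\dd s\le Ct^{-4}$, and H\"older's inequality gives
$\int_{t/2}^ty^{4/3}\dd s\le Ct^{1/6}$. Summing over $t=2^{-k}T$, we find
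$\norm y_{L^{4/3}(0,T)}\le C$. Now Lemma~\ref{L:int} applies.
\end{proof}

\subsection{Regular potentials}

The condition $F=\beta G$ is used in \cite{GKY} to make $(F'(u),G'(v))$ an admissible
test function for $L=0$. The following linear estimate needs the nonlinear terms only
in $\LL^2$. It also imposes no mass constraint, which allows us to include $L=\infty$.

\begin{lemma}[Uniform linear estimate]\label{L:lin}
Let $L\in[0,\infty]$, $f,g\in L^1(0,T;\LL^2)$ and
$W\in C([0,T];\LL^2)\cap H^1_{\mathrm{loc}}((0,T];\VV)$. Suppose that at almost every
time there is $P\in\HH^1_L$ with
\[
(\delt W,Q)+a_L(P,Q)=(g,Q),\qquad (P,\Phi)=(W,\Phi)_1+(f,\Phi)
\]
for all $Q\in\HH^1_L$ and $\Phi\in\VV$. Then, for $t\in(0,T]$,
\[
\norm{W(t)}_1\le Ct^{-1/2}\min\{\norm{W(0)},\norm{W(0)}_{L,*}\}
+C\int_0^t(t-s)^{-3/4}\big(\norm{f(s)}+\norm{g(s)}\big)\dd s .
\]
\end{lemma}

\begin{proof}
Define $\KK:\LL^2\to\VV$ by $(\KK Q,\Phi)_1=(Q,\Phi)$ for all $\Phi\in\VV$. This
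operator is compact and injective. Ehrling's lemma gives
\begin{equation}\label{ehr}
\norm Q\le\norm{\nabla Q}+C\norm{\KK Q}_1\qquad\text{for all }Q\in\HH^1 .
\end{equation}
Consider the form $(\KK P,\KK Q)\mapsto a_L(P,Q)$ with the dense domain
$\KK\HH^1_L\subset\VV$. By \eqref{ehr} it is closed, and its domain is compactly
embedded in $\VV$. Hence $\VV$ has an orthonormal basis $\Phi_i=\KK Q_i$ with
$Q_i\in\HH^1_L$ and $a_L(Q_i,\cdot)=\lambda_i(\Phi_i,\cdot)$ on $\HH^1_L$, where
$\lambda_i\ge0$.

Take finitely many coefficients with $\sum c_i^2=1$, and put
$Q(\tau)=\sum c_ie^{-\lambda_i\tau}Q_i$ and $\Phi(\tau)=\KK Q(\tau)$. Then
$a_L(Q(\tau),\cdot)=-(\Phi'(\tau),\cdot)$. In particular $\Phi'(\tau)\in\WW_0$, and
\[
\norm{\Phi(\tau)}_1\le1,\qquad \norm{\Phi'(\tau)}_1\le\tau^{-1},\qquad
\norm{\Phi'(\tau)}_{L,*}^2=a_L(Q(\tau),Q(\tau))\le\tau^{-1}.
\]
By \eqref{int} and \eqref{ehr}, $\norm{\Phi'(\tau)}\le C\tau^{-3/4}$ and
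$\norm{Q(\tau)}\le C\tau^{-1/2}$ for $\tau\le T$. With $Q$ and $\Phi'$ evaluated at
$t-s$, we have
\[
\frac{\mathrm d}{\mathrm ds}(W(s),Q)
=(g,Q)+(P,\Phi')-(W,\Phi')_1=(g,Q)+(f,\Phi').
\]
Thus $(W(t),\Phi(0))_1=(W(0),Q(t))+\int_0^t(g,Q)+(f,\Phi')\dd s$. We insert the above
bounds and take the supremum over the coefficients.
\end{proof}

\begin{proposition}[First order estimate in the energy norm]\label{P:reg}
Assume \textup{(A3)}. For $L,L'\in[0,\infty]$ and $t\in(0,T]$,
\begin{equation}\label{lip}
\norm{U(t)-\tilde U(t)}_1
\le Ct^{-1/2}\big(\norm{U_0-\tilde U_0}+|\ell(L)-\ell(L')|\big).
\end{equation}
Moreover, for almost all $t\in(0,T)$,
\begin{equation}\label{dt}
\norm{\delt U(t)}_1\le Ct^{-1},\qquad \norm{\delt U(t)}\le Ct^{-3/4}.
\end{equation}
\end{proposition}

\begin{proof}
Let $W=U-\tilde U$. By \eqref{nonlin}, $\bar f=\mathbf f(U)-\mathbf f(\tilde U)$
satisfies $\norm{\bar f}\le C\norm W_1$.

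\textit{Step 1: The case $L=L'$.} We apply Lemma~\ref{L:lin} with $f=\bar f$ and
$g=0$. The singular Gronwall lemma \cite[Lem.~7.1.1]{Henry} yields
$\norm{W(t)}_1\le Ct^{-1/2}\norm{W(0)}_{L,*}$. Applied to the initial data $U(t/2+h)$
and $U(t/2)$, and combined with \eqref{slope}, this gives
$\norm{U(t+h)-U(t)}_1\le Ch/t$ for small $h>0$. This is the first part of \eqref{dt}.
The second part follows from \eqref{int} and \eqref{slope}. By \eqref{weak}, we also
have $\KK P=U+\KK\mathbf f(U)$ and $\norm{\nabla P}\le\norm{\delt U}_{L,*}$. Hence
\eqref{ehr} gives $\norm{P(t)}\le Ct^{-1/2}$.

\textit{Step 2: The general case.} Let $\tilde P$ be the chemical potential of
$\tilde U$. By \eqref{weak}, $A_{L'}\tilde P=-\delt\tilde U$, that is,
$\tilde P=\RR_{L'}(\tilde P-\delt\tilde U)$. Put
$g=(\RR_L-\RR_{L'})(\tilde P-\delt\tilde U)$. Step~1 and \eqref{res} show that
\[
\norm{g(t)}\le Ct^{-3/4}|\ell(L)-\ell(L')| .
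\]
Since $\tilde P+g=\RR_L(\tilde P-\delt\tilde U)$, we have $\tilde P+g\in D(A_L)$ and
$A_L(\tilde P+g)=-\delt\tilde U-g$. Consequently,
\[
\delt W+A_L(P-\tilde P-g)=g,\qquad
(P-\tilde P-g,\Phi)=(W,\Phi)_1+(\bar f-g,\Phi)\quad\text{for }\Phi\in\VV.
\]
As $\int_0^t(t-s)^{-3/4}s^{-3/4}\dd s=Ct^{-1/2}$, Lemma~\ref{L:lin} and the singular
Gronwall lemma give \eqref{lip}.
\end{proof}

\section{Existence of a Lipschitz family of exponential attractors}\label{S:exp}

An exponential attractor is a compact, forward invariant set of finite fractal
dimension which attracts bounded sets at an exponential rate.

\subsection{Lipschitz families for discrete dynamical systems}

The usual construction adds the forward orbits of finite nets to the attractor. Their
sensitivity to the parameter can grow exponentially in time, which causes the H\"older
loss. We obtain invariance from a nested sequence of invariant neighbourhoods instead,
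and we let the centres of these neighbourhoods run along curves in the parameter. A
new centre is reached by inserting a short excursion into an existing curve. The two
halves of that curve are shifted to make room for the excursion, so that its Lipschitz
constant does not increase. We allow the metric to depend on the parameter in order to
use the norms $\norm\cdot_{L,*}$ near $L=0$.

\begin{theorem}[Lipschitz exponential attractors for maps]\label{T:abs}
For $\lambda\in[0,1]$, let $d_\lambda$ be a metric making the non-empty set $B$
compact, and let $S_\lambda:B\to B$. Suppose that there is $K\ge1$ such that for all
$\nu\le\lambda$ and $x,y\in B$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $d_\nu\le d_\lambda\le\min\{K,\ d_\nu+K(\lambda-\nu)\}$;
\item $x$ and $y$ are joined in $B$ by a path of $d_\lambda$-length at most
$Kd_\lambda(x,y)$;
\item $d_\nu(S_\nu x,S_\lambda x)\le K(\lambda-\nu)$;
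\item for every $\varepsilon>0$, the image under $S_\lambda$ of any $d_\lambda$-ball
of radius $r$ is covered by $N(\varepsilon)$ such balls of radius $\varepsilon r$,
with $N(\varepsilon)$ independent of $\lambda$ and of the ball.
\end{enumerate}
Then there are $d_\lambda$-compact sets $M_\lambda\subset B$ with
$S_\lambda M_\lambda\subset M_\lambda$, whose fractal dimensions with respect to
$d_\lambda$ are uniformly bounded, such that for all $k\ge0$ and $\nu\le\lambda$,
\[
\dist_{d_\lambda}(S_\lambda^kB,M_\lambda)\le8K^3\,2^{-k},\qquad
\dsym{d_\nu}(M_\nu,M_\lambda)\le4K^2(\lambda-\nu).
\]
\end{theorem}

\begin{proof}
We extend $d_\lambda$ and $S_\lambda$ to $\lambda\in\R$ by their values at the nearest
endpoint. This preserves (i)--(iv). Set $\Lambda=4K^2$ and $r_k=K2^{-k}$. We construct
families $\CC_0\subset\CC_1\subset\cdots$ of curves $\gamma:\R\to B$, and write
\[
X_k(\lambda)=\{\gamma(\lambda):\gamma\in\CC_k\},\qquad
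B_k(\lambda)=\{x\in B:d_\lambda(x,X_k(\lambda))\le2\Lambda r_k\}.
\]
With a constant $D$ specified in Step~4, we require for all $\lambda\in\R$ that
\begin{align}
d_{s+2r_k}(\gamma(s),\gamma(s'))&\le\Lambda(s'-s)
 &&\text{for }\gamma\in\CC_k,\ s\le s',\label{I1}\\
d_\lambda(S_\lambda x,X_k(\lambda))&\le r_k
 &&\text{for }x\in B_k(\lambda),\label{I2}\\
\#X_k(\lambda)&\le D^k.\label{I3}
\end{align}
For $\CC_0$ we take one constant curve, so that $B_0(\lambda)=B$. Suppose that $\CC_k$
has been constructed. Put $r=r_k$ and $h=r/(18K^2)$, and note that $\Lambda h\le r$.

\textit{Step 1: New centres.} For $\nu\in h\mathbb Z$ let
$Y_\nu=\bigcup_{\lambda\in[\nu,\nu+h]}S_\lambda B_k(\lambda)$. By (i) and \eqref{I1},
each $B_k(\lambda)$ in this union lies within $d_\nu$-distance $3\Lambda r$ of
$X_k(\nu)$. Let $N=N(h/(3\Lambda r))$, which does not depend on $k$. By (iv) and
(iii), $Y_\nu$ is covered by $ND^k$ balls of $d_\nu$-radius $h+Kh\le2Kh$. Hence there
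is $Z_\nu\subset Y_\nu$ with
\begin{equation}\label{net}
\#Z_\nu\le ND^k,\qquad \dist_{d_\nu}(Y_\nu,Z_\nu)\le4Kh .
\end{equation}

\textit{Step 2: New curves.} Let $z\in Z_\nu$. By \eqref{I2} and \eqref{I1}, we can
choose $\gamma\in\CC_k$ with $d_\nu(z,\gamma(\nu))\le r+\Lambda h\le2r$. By (i),
$d_{\nu+2r}(z,\gamma(\nu))\le4Kr$. So (ii) provides a path $p:[0,r]\to B$ with $p(0)=z$
and $p(r)=\gamma(\nu)$ which is $\Lambda$-Lipschitz for $d_{\nu+2r}$. Define
\[
\gamma_{\nu,z}(s)=\begin{cases}
\gamma(s+r),& s\le\nu-r,\\
p(|s-\nu|),& |s-\nu|\le r,\\
\gamma(s-r),& s\ge\nu+r.
\end{cases}
\]
Let $\CC_{k+1}$ consist of $\CC_k$ and all these curves, one for each pair $(\nu,z)$.

If $s\le s'$ lie in the same one of the three intervals, then the distance between
$\gamma_{\nu,z}(s)$ and $\gamma_{\nu,z}(s')$ is at most $\Lambda(s'-s)$ in the metric
$d_{s+3r}$, $d_{\nu+2r}$ or $d_{s+r}$, respectively. Each of these dominates
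$d_{s+r}=d_{s+2r_{k+1}}$. The triangle inequality and the monotonicity in (i) now give
\eqref{I1} for $k+1$.

\textit{Step 3: Nesting and invariance.} We claim that
$d_s(\gamma_{\nu,z}(s),\gamma(s))\le\Lambda r$ for all $s$. For $|s-\nu|\ge r$ this
follows from \eqref{I1}. Otherwise we pass through $\gamma(\nu)$ and obtain the bound
$\Lambda(r-|s-\nu|)+\Lambda|s-\nu|$. Since
$2\Lambda r_{k+1}+\Lambda r=2\Lambda r$, we conclude that
$B_{k+1}(\lambda)\subset B_k(\lambda)$.

Let $\lambda\in[\nu,\nu+h]$ and $y\in S_\lambda B_k(\lambda)$. By \eqref{net} there is
$z\in Z_\nu$ with $d_\nu(y,z)\le4Kh$. As $z=\gamma_{\nu,z}(\nu)$,
\[
d_\lambda(y,\gamma_{\nu,z}(\lambda))\le Kh+4Kh+\Lambda h\le9K^2h=r_{k+1}.
\]
This proves \eqref{I2} for $k+1$, as well as
\begin{equation}\label{nest}
S_\lambda B_k(\lambda)\subset B_{k+1}(\lambda)\subset B_k(\lambda).
\end{equation}

\textit{Step 4: Counting.} If $|\lambda-\nu|\ge r$, then $\gamma_{\nu,z}(\lambda)$
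belongs to $X_k(\lambda-r)\cup X_k(\lambda+r)$. There are at most $36K^2+1$ other grid
points $\nu$. Hence \eqref{I3} holds for $k+1$ with $D=3+(36K^2+1)N$. The induction is
complete.

\textit{Step 5: The attractors.} The set $M_\lambda=\bigcap_kB_k(\lambda)$ is compact,
and it is forward invariant by \eqref{nest}. Since the sets $X_k(\lambda)$ increase
and the sets $B_k(\lambda)$ decrease,
\[
X_k(\lambda)\subset M_\lambda\subset B_k(\lambda)\qquad\text{for all }k.
\]
By \eqref{I3}, the dimension of $M_\lambda$ is at most $\log_2D$. By \eqref{nest},
$S_\lambda^kB\subset B_k(\lambda)$, which gives the attraction estimate. Finally,
\eqref{I1} gives $\dsym{d_\nu}(M_\nu,M_\lambda)\le2\Lambda r_k+\Lambda(\lambda-\nu)$
for all $\nu\le\lambda$ and all $k$. We let $k\to\infty$.
\end{proof}

\subsection{Lipschitz families for the continuous dynamical system}

We pass to continuous time in the standard way \cite{EFNT} and arrive at the main
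result.

\begin{theorem}[Lipschitz exponential attractors for all kinetic rates]\label{T:main}
Assume \textup{(A1)--(A3)} and let $R\ge R_0$. There are sets $\MM^L\subset\BB_R$,
$L\in[0,\infty]$, which are compact in $\HH^1$ and forward invariant under $S^L$, and
constants $C,\alpha>0$ such that for all $L,L'\in[0,\infty]$ and $t\ge0$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dimf(\MM^L)\le C$;
\item $\dsym{\HH^1}(\MM^L,\MM^{L'})\le C\,|\ell(L)-\ell(L')|$;
\item $\dist_{\HH^1}(S^L(t)\BB_R,\MM^L)\le Ce^{-\alpha t}$.
\end{enumerate}
If $L<\infty$, then \textup{(c)} holds for every bounded subset of $\WW_m$ in place of
$\BB_R$, with the same $\alpha$ and with a constant $C$ depending on that subset and on
$L$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{T:abs} with $B=\BB_R$, $\lambda=\ell(L)$, $S_\lambda=S^L(1)$ and
$d_\lambda(X,Y)=\norm{X-Y}$. Condition (i) is clear, (ii) is Lemma~\ref{L:path}, and
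(iii) follows from \eqref{lip}. Again by \eqref{lip}, $S_\lambda$ maps a ball of radius
$r$ into an $\HH^1$-ball of radius $Cr$. So (iv) follows from Rellich's theorem. With
the resulting sets $M_\lambda$, we define
\begin{equation}\label{defM}
\MM^L=\bigcup_{s\in[1,2]}S^L(s)M_\lambda .
\end{equation}
Every $t\ge1$ can be written as $t=k+s$ with an integer $k\ge0$ and $s\in[1,2]$, and
then $S^L(t)=S^L(s)S_\lambda^k$. Hence $\MM^L$ is forward invariant.

By \eqref{lip} and \eqref{dt}, the map $(\lambda,s,X)\mapsto S^L(s)X$ is Lipschitz
continuous from $[0,1]\times[1,2]\times(\BB_R,\norm\cdot)$ to $\HH^1$. Therefore
$\MM^L$ is compact, and its dimension exceeds that of $M_\lambda$ by at most one. The
two estimates of Theorem~\ref{T:abs} turn into (b) and, for $t\ge1$, into (c) with
$\alpha=\ln2$. For $t\le1$, (c) holds because $\BB_R$ is bounded. The last assertion
follows from Proposition~\ref{P:wp}(iv).
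\end{proof}

\begin{theorem}[Singular potentials]\label{T:sing}
Assume only \textup{(A1)} and \textup{(A2)}, and let $R\ge R_0$ and $0<L_*<\infty$.
There are sets $\MM^L\subset\BB_R$, $L\in[0,L_*]$, which are compact in $\HH^1$ and
forward invariant, satisfy \textup{(a)} and \textup{(c)} of Theorem~\ref{T:main}, and
obey
\[
\dsym{\XX_L}(\MM^L,\MM^{L'})\le C(L'-L),\qquad
\dsym{\HH^1}(\MM^L,\MM^{L'})\le C(L'-L)^{1/2}
\]
for $0\le L\le L'\le L_*$. They attract every subset of $\WW_m$ of bounded energy
exponentially.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{T:abs} with $B=\BB_R$, $\lambda=L/L_*$, $S_\lambda=S^L(1)$ and
$d_\lambda(X,Y)=\norm{X-Y}_{L,*}$. Compactness and (i) follow from (P2) and
\eqref{norms}. Conditions (ii), (iii) and (iv) follow from Lemma~\ref{L:path},
Proposition~\ref{P:dual} and Lemma~\ref{L:cover}. Define $\MM^L$ by \eqref{defM}.

By \eqref{contr} and \eqref{slope}, the map $(s,X)\mapsto S^L(s)X$ is uniformly
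Lipschitz continuous on $[1,2]\times\BB_R$ with respect to $\norm\cdot_{L,*}$. Its
values lie in $S^L(1)\BB_R$. By Lemma~\ref{L:up}, it is thus uniformly
$\frac12$-H\"older continuous into $\HH^1$. Invariance, compactness, (a), (c) and the
last assertion now follow as before, with $\alpha=\frac12\ln2$. The first distance
estimate follows from Theorem~\ref{T:abs} and Proposition~\ref{P:dual}. It implies the
second by \eqref{norms} and Lemma~\ref{L:up}.
\end{proof}

In both settings, the sets $S^L(t)\BB_R$, $t\ge1$, are compact in $\HH^1$ and decrease
with $t$. Their intersection $\Att^L$ is the global attractor of $S^L$ on $\BB_R$. For
$L<\infty$ it is independent of $R$, and it is the global attractor of \cite{GKY} under
the assumptions made there. Being invariant, $\Att^L$ lies in every exponential
attractor, so its dimension is bounded by the constant in (a). We also obtain an
extension of \cite[Thm.~5.4]{GKY}, which concerns $L=0$ and analytic potentials with
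$F=\beta G$.

\begin{corollary}[Stability of the global attractors]
Under \textup{(A1)--(A3)}, $\dist_{\HH^1}(\Att^{L'},\Att^L)\to0$ as $L'\to L$, for
every $L\in[0,\infty]$.
\end{corollary}

\begin{proof}
By \eqref{lip}, this distance is at most
$C(t)|\ell(L)-\ell(L')|+\dist_{\HH^1}(S^L(t)\BB_R,\Att^L)$ for every $t\ge1$. Let first
$L'\to L$ and then $t\to\infty$.
\end{proof}

\section{Optimality of the Lipschitz rate}\label{S:opt}

Exponential attractors are not unique, so a lower bound has to apply to every possible
choice. A GMS trajectory with $\deln\mu\equiv0$ solves \eqref{CH} for all $L$. We show
that a single trajectory in $\Att^0$ without this property rules out every exponent
above one. The idea is to switch between small values of $L$ in time, which moves the
solution in arbitrarily many independent directions.

\begin{theorem}[No exponent above one]\label{T:opt}
Assume \textup{(A1)--(A3)}. Suppose that for some $U_0\in\Att^0$, the flux $\deln\mu$
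of $U=S^0(\cdot)U_0$ does not vanish identically on $\Gamma\times(0,\infty)$. For
$L\in[0,1]$, let $\NN^L\subset\WW_m$ be forward invariant under $S^L$, and let $\NN^0$
be compact with $U_0\in\NN^0$. If
\begin{equation}\label{super}
\dsym{\HH^1}(\NN^L,\NN^0)\le CL^{1+\varepsilon}\qquad\text{for all small }L
\end{equation}
and some $\varepsilon>0$, then $\dimf(\NN^0)=\infty$. In particular, no family of
exponential attractors satisfies \eqref{super}.
\end{theorem}

\begin{proof}
We choose $R$ such that $\NN^L\subset\BB_R$ for all small $L$. Since
$U_0\in S^0(1)\BB_R$, the function $J=j_0\delt U=-\deln\mu$ belongs to
$L^\infty(0,\infty;L^2(\Gamma))$ by \eqref{dt} and \eqref{flux}. Fix a Lebesgue point
$T>0$ of $J$ with $J(T)\ne0$.

\textit{Step 1: The linearized problem.} We use the Gelfand triple
$\WW_0\subset\XX_0\subset\WW_0'$. Note that
$\langle E''(U)w,w\rangle\ge\norm{\nabla w}^2-\omega\norm w^2$. Hence, for every step
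function $\sigma$ on $[0,T]$, standard linear theory gives a unique
$w\in L^2(0,T;\WW_0)\cap C([0,T];\XX_0)$ with $w(0)=0$ and
\begin{equation}\label{linearized}
\ddt(w,\Phi)_{0,*}+\langle E''(U)w,\Phi\rangle=-\sigma\,(J,j_0\Phi)_\Gamma
\qquad\text{for all }\Phi\in\WW_0 .
\end{equation}
We claim that the linear map $\mathcal T:\sigma\mapsto w(T)$ has infinite rank.

Let $\sigma_h=h^{-1}\mathbf 1_{[T-h,T]}$. The corresponding solution $w_h$ vanishes on
$[0,T-h]$ and satisfies \eqref{diffineq} with $b=C\sigma_h$. By Lemma~\ref{L:int},
$\norm{w_h}_{L^2(0,T;\HH^1)}\le Ch^{-1/4}$, and so
$\norm{w_h}_{L^1(0,T;\HH^1)}\le Ch^{1/4}$. Integrating \eqref{linearized}, we get
\[
(\mathcal T\sigma_h,\Phi)_{0,*}\to-(J(T),j_0\Phi)_\Gamma
\qquad\text{as $h\to0$, for all }\Phi\in\WW_0 .
\]
A finite-dimensional space of functionals is closed under pointwise limits. If
$\mathcal T$ had finite rank, we would thus have
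$|(J(T),j_0\Phi)_\Gamma|\le C\norm\Phi_{0,*}$ on $\WW_0$, and by density on $\LL^2_0$.
For $\Phi=A_0(\zeta,0)$, this reads
\[
|(J(T),\deln\zeta)_\Gamma|\le C\norm{\nabla\zeta}_{L^2(\Omega)}
\qquad\text{for all }\zeta\in H^2(\Omega)\cap H^1_0(\Omega).
\]
Subtracting a function in $C_c^\infty(\Omega)$ from $\zeta$ does not change the
left-hand side, but can make the right-hand side arbitrarily small. So the left-hand
side vanishes. The functions $\deln\zeta$ are dense in $L^2(\Gamma)$, and we arrive at
the contradiction $J(T)=0$.

\textit{Step 2: Switching the kinetic rate.} Fix $n\ge1$ and an $n$-dimensional space
$\Sigma$ of step functions on which $\mathcal T$ is injective. Let
$0=t_0<\dots<t_p=T$ be a common partition for $\Sigma$. From now on, constants may
depend on $\Sigma$ and on this partition. If $c$ is a step function with the value
$c_i\in[0,1]$ on $(t_{i-1},t_i]$, we define $U_c(0)=U_0$ and
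\[
U_c(t)=S^{c_i}(t-t_{i-1})\,U_c(t_{i-1})\qquad\text{for }t\in(t_{i-1},t_i].
\]
Applying Propositions~\ref{P:reg} and~\ref{P:dual} on the successive intervals, we
find
\begin{equation}\label{switch}
\begin{gathered}
\norm{U_c(t)-U_{c'}(t)}_1\le C(t-t_{i-1})^{-1/2}|c-c'|_\infty
\qquad\text{for }t\in(t_{i-1},t_i],\\
\norm{U_c-U_{c'}}_{L^2(0,T;\HH^1)}\le C|c-c'|_\infty,\qquad
\norm{\delt U_c}_{L^{6/5}(0,T;\LL^2)}\le C .
\end{gathered}
\end{equation}
Let $\mathcal Q_\delta=\{\delta+\sigma:\sigma\in\Sigma,\ |\sigma|_\infty\le\delta\}$.
We claim that there is $\eta>0$ such that for all small $\delta>0$,
\begin{equation}\label{lower}
\norm{U_c(T)-U_{c'}(T)}_1\ge\eta\,|c-c'|_\infty
\qquad\text{for all }c,c'\in\mathcal Q_\delta .
\end{equation}
Otherwise there are sequences $c,c'\to0$ (we omit the index) with
$c-c'\in\Sigma\setminus\{0\}$ such that $W=(U_c-U_{c'})/|c-c'|_\infty$ satisfies
$W(T)\to0$ in $\HH^1$. Along a subsequence,
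$(c-c')/|c-c'|_\infty\to\sigma\in\Sigma\setminus\{0\}$ and $W\rightharpoonup w$ in
$L^2(0,T;\WW_0)$. By \eqref{GF} and \eqref{metric}, every $\Phi\in\WW_0$ satisfies
\[
(\delt W,\Phi)_{c,*}
+\int_0^1\big\langle E''(sU_c+(1-s)U_{c'})\Phi,W\big\rangle\dd s
=-\frac{c-c'}{|c-c'|_\infty}\,(j_{c'}\delt U_{c'},j_c\Phi)_\Gamma .
\]
We multiply by $\psi\in C^1([0,T])$ and integrate the first term by parts on each
$(t_{i-1},t_i)$. By \eqref{metric} and \eqref{flux}, the forms $(\cdot,\cdot)_{c_i,*}$
converge to $(\cdot,\cdot)_{0,*}$ uniformly on bounded subsets of $\LL^2_0$. As the
values $W(t_i)$ are bounded, the boundary terms at interior nodes cancel in the limit.
Those at $0$ and $T$ tend to zero.

By \eqref{switch}, $U_c(t)$ and $U_{c'}(t)$ converge to $U(t)$ in $\VV$ for every $t$.
Hence $\int_0^1E''(sU_c+(1-s)U_{c'})\Phi\dd s\to E''(U)\Phi$ in $L^2(0,T;\VV')$ by
dominated convergence. Moreover, $\delt U_{c'}\rightharpoonup\delt U$ in
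$L^{6/5}(0,T;\LL^2)$, and $j_L\to j_0$ in operator norm as $L\to0$ by \eqref{flux}. In
the limit,
\[
\int_0^T-(w,\Phi)_{0,*}\,\psi'+\langle E''(U)w,\Phi\rangle\,\psi
+\sigma\,(J,j_0\Phi)_\Gamma\,\psi\dd t=0
\]
for all $\psi\in C^1([0,T])$. So $w$ solves \eqref{linearized} with $w(0)=w(T)=0$. This
contradicts the injectivity of $\mathcal T$ on $\Sigma$ and proves \eqref{lower}.

\textit{Step 3: The dimension.} In this step all distances are taken in $\HH^1$. Let
$X\in\BB_R$ and $\tau=t_i-t_{i-1}$. By \eqref{super}, \eqref{lip} and the forward
invariance of $\NN^L$, we have for small $L$
\[
\dist(S^L(\tau)X,\NN^0)\le C\dist(X,\NN^L)+CL^{1+\varepsilon}
\le C\dist(X,\NN^0)+CL^{1+\varepsilon}.
\]
Iterating this $p$ times from $U_0\in\NN^0$, we find $C_1$ such that
$\dist(U_c(T),\NN^0)\le C_1\delta^{1+\varepsilon}$ for all $c\in\mathcal Q_\delta$.
The $n$-dimensional ball $\mathcal Q_\delta$ contains at least
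$C^{-1}\delta^{-n\varepsilon}$ points with mutual distances at least
$(2C_1+3)\eta^{-1}\delta^{1+\varepsilon}$. By \eqref{lower}, $\NN^0$ contains equally
many points with mutual distances at least $3\delta^{1+\varepsilon}$. Letting
$\delta\to0$, we obtain $\dimf(\NN^0)\ge n\varepsilon/(1+\varepsilon)$, and $n$ was
arbitrary.
\end{proof}

It remains to verify the flux condition in an example. The following one satisfies all
assumptions of \cite{GKY}.

\begin{proposition}[An example]
Let $\Omega\subset\R^2$ be the disc of radius $a=7/2$ centred at the origin, and let
$\beta=1$, $m=0$ and $F(s)=G(s)=\frac14(s^2-1)^2$. Then $\Att^0$ contains a trajectory
with $\deln\mu\not\equiv0$. Hence the exponent one in
Theorem~\ref{T:main}\textup{(b)} cannot be increased.
\end{proposition}

\begin{proof}
We may take $\omega=1$ and $U_\circ=0$. By uniqueness, $S^0$ preserves radial
symmetry. The set $\BB$ of radial elements of $\BB_R$ is star-shaped by
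Lemma~\ref{L:path}. Thus $\Att_{\rm rad}=\bigcap_{t\ge1}S^0(t)\BB$ is a compact,
connected, invariant subset of $\Att^0$. It contains the stationary point $0$. It also
contains a minimizer of $E$ on $\BB$, which is stationary by
Proposition~\ref{P:wp}(i). The pair
$\Phi=\big(1-\frac{22}7(1-|x|^2/a^2),\,1\big)$ belongs to $\WW_0$, and
\[
\langle E''(0)\Phi,\Phi\rangle=\norm{\nabla\Phi}^2-\norm\Phi^2
=\tfrac{968}{49}\pi-\tfrac{253}{12}\pi<0 .
\]
So $0$ is not a minimizer, and $E$ is not constant on $\Att_{\rm rad}$.

Suppose that the flux vanishes along all trajectories in $\Att_{\rm rad}$. Along each
of them, $v$ is then constant in space and time. If two radial elements of $\WW_0$
have the same surface component, their difference is $W=(w,0)$ with $w$ radial and of
mean zero. The first positive radial Neumann eigenvalue of the disc is $(z_1/a)^2$,
where $z_1>3.8$ is the first positive zero of the Bessel function of order one. Hence
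\begin{equation}\label{poinc}
\norm{\nabla W}^2\ge(3.8/3.5)^2\,\norm W^2 .
\end{equation}
By \eqref{mono} and \eqref{emb}, the difference of two complete trajectories in
$\Att_{\rm rad}$ with the same $v$ satisfies
$\ddt\norm W_{0,*}^2\le-C^{-1}\norm W_{0,*}^2$ on $\R$. Being bounded, it vanishes.
Consequently $\Att_{\rm rad}=\{X_s:s\in I\}$, where $I$ is a compact interval and $X_s$
is the only element with $v=s$. In particular, every $X_s$ is stationary, and
$E'(X_s)$ vanishes on $\WW_0$ by \eqref{GF}.

By \eqref{VI} and \eqref{poinc}, $X_{s'}$ minimizes $E$ among the radial elements of
$\WW_0$ with $v=s'$. Therefore
\[
E(X_{s'})\le E\big(X_s+(s'-s)\Phi\big)\le E(X_s)+C|s'-s|^2
\qquad\text{for all }s,s'\in I.
\]
Thus $E$ is constant on $\Att_{\rm rad}$, a contradiction.
\end{proof}

\end{document}
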